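# ARITHMETIC ALTERNATING LINKS AND REGULAR-FACED IDEAL POLYHEDRA

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A hyperbolic link in the 3-sphere is *arithmetic* if its group is commensurable with a conjugate of a Bianchi group ${\rm PSL}(2,O_d)$, where $O_d$ is the ring of integers of ${\Bbb Q}(\sqrt{-d})$ and $d>0$ is square-free. Arithmetic links are scarce in the familiar classes. There is one arithmetic knot [17] and there are four arithmetic two-bridge knots and links [10]. Lackenby [12] bounded the Cheeger constant of a link complement in terms of a diagram, and deduced that only finitely many alternating or highly twisted link complements are *congruence* arithmetic. He asked whether the congruence hypothesis is needed. Baker and Reid showed that it is, by finding infinitely many arithmetic alternating links with $d=3$ in [5] and with $d=15$ in [6].

This leaves the problem of describing the arithmetic alternating links. What do they look like, which fields occur, and how many are there? In this paper, we answer these questions for links whose hyperbolic structure is obtained by making the checkerboard polyhedra convex. Such links turn out to be assembled from just eight solids. There are two consequences for arithmetic alternating links in general: their number grows exponentially with the crossing number, and a third field, ${\Bbb Q}(\sqrt{-5})$, has infinitely many of them. We also treat diagrams that are both alternating and highly twisted.

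We need some terminology. Let $D$ be a connected reduced alternating diagram of a link $L$. The complement of $L$ is a union of two balls $P^+$ and $P^-$, each with the graph of $D$ on its boundary and with the vertices removed [14]. Collapse each bigon to an edge, and call these edges *doubled*. Following Aitchison and Reeves [2], we say that $D$ and $L$ are *completely realisable* if the complete hyperbolic structure on $S^3-L$ is obtained by realising $P^\pm$ as convex ideal polyhedra, with dihedral angles in $(0,\pi)$. The vertices then have valence 3 or 4, and the doubled edges form a perfect matching of the trivalent vertices. We will see that $P^+$ and $P^-$ must be isometric.

Each of the following Euclidean solids has regular faces and is inscribed in a sphere. Using the Klein model, we regard it as an ideal hyperbolic polyhedron.

| Solid | $d$ | Solid | $d$ |
|---|---|---|---|
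| tetrahedron | 3 | truncated tetrahedron | 11 |
| square pyramid | 1 | cube | 3 |
| triangular cupola | 2 | hexagonal prism | 15 |
| triangular prism | 7 | truncated octahedron | 5 |

(The triangular cupola is half of a cuboctahedron.) Let $B$ be one of these solids. A *tree of copies of $B$* is a convex ideal polyhedron formed by gluing copies of $B$ face to face in the pattern of a finite tree. We require that, in each copy, the glued faces have only trivalent vertices and no two of them share a vertex. At a vertex of a glued face, the horospherical cross-section is a union of two congruent triangles, and so is a parallelogram or a kite. The tree is *turned* if it is always a parallelogram.

Our main theorem is the following.

**Theorem 1.1.** *Let $D$ be a completely realisable alternating diagram of an arithmetic link. Then its checkerboard polyhedron is a tree of copies of one of the eight solids, glued along squares and hexagons, and $d$ is the value given in the table.*

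In the other direction, we have the following.

**Theorem 1.2.** *Take a turned tree of copies of one of the eight solids, and double the edges in a perfect matching of its trivalent vertices. The alternating link with the resulting projection is hyperbolic, completely realisable and arithmetic.*

Together, these determine the fields and the rates of growth.

**Theorem 1.3.** *There is a completely realisable arithmetic alternating link with field ${\Bbb Q}(\sqrt{-d})$ if and only if $d\in\{1,2,3,5,7,11,15\}$. The number of complements of such links with at most $n$ crossings*

1. *is bounded when $d=1,2,7$ or $11$, since each such link has at most 18 crossings;*
2. *grows linearly with $n$ when $d=3$;*
3. *grows exponentially with $n$ when $d=5$ or $15$. For $d=15$, it exceeds $(1.12)^n$ for all large $n$.*

There are only exponentially many prime alternating links with at most $n$ crossings [20]. So exponential growth is the correct order for the set of all arithmetic alternating link complements.

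Theorem 1.1 also has a spectral consequence. In [12], the Cheeger constant $h$ of an alternating link complement is bounded by a multiple of ${\rm Volume}^{-1/2}$, and the resulting bound on the volume of a congruence example exceeds $10^7$. For the links considered here, much more is true.

**Corollary 1.4.** *Let $L$ be a completely realisable arithmetic alternating link with more than 24 crossings. Then*
$$h(S^3-L)\le \frac{56\pi}{{\rm Volume}(S^3-L)}.$$
*If $S^3-L$ is also congruence, its volume is less than $1270$.*

We now turn to the other class in Lackenby's question. A *twist region* is a maximal row of bigons joined end to end, or a crossing that lies on no bigon. In a *highly twisted* diagram, each twist region has at least 7 crossings. The next result needs no realisability hypothesis.

**Theorem 1.5.** *Let $L$ be a hyperbolic link with an alternating diagram in which each twist region has at least 7 crossings. If $L$ is arithmetic, then $d=3$ and some twist region has at most 9 crossings.*

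These results fall short of a classification of all arithmetic alternating links. Realisability is a real restriction: the arithmetic two-bridge link $6^2_2$ has twist regions with three crossings, and so is not completely realisable. We do not decide which trees with kites give arithmetic links, although this does not affect Theorem 1.3. Nor do we settle the highly twisted case in full. The main remaining problem seems to be the following.

**Question.** Are all but finitely many arithmetic alternating links completely realisable?

The construction of links from single solids is classical. It appears in the work of Thurston [23], Hatcher [11], Aitchison and Rubinstein [3] and Aitchison and Reeves [2], and the arithmetic chain links were found by Neumann and Reid [15]. Gluing along a square is a form of Adams' belted sum [1]. We claim no novelty for the small examples, or for the existence of infinite families when $d=3$ or $15$. Tiling links in thickened surfaces are treated in [7] and [8]. The result closest in spirit to Theorem 1.1 is that of Allcock, Devlin, Felikson, Kontorovich and Whitehead [4], who describe the arithmetic right-angled ideal polyhedra in terms of three basic ones.

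The proof of Theorem 1.1 has three steps. In Section 2, we show that realisability forces the faces to be regular. In Section 3, we use the integrality of traces to show that each 4-valent vertex has a parallelogram or a kite as its cross-section. In Section 4, we show that diagonals of these quadrilaterals line up into planes, along which the polyhedron can be cut. Theorem 1.2 is proved in Section 5, and Theorem 1.3 and Corollary 1.4 in Section 6. Section 7, which is independent of the others, contains the proof of Theorem 1.5.

## 2. Regular-faced polyhedra

We first recall how $P^+$ and $P^-$ are glued. Orient each edge of $D$ from its overcrossing to its undercrossing. The edges then circulate around each region. Each face of $P^+$ is attached to the same face of $P^-$ by moving its vertices one step in this direction. At a crossing, the two incoming edges of $P^+$ and the two outgoing edges of $P^-$ form one edge class. When a bigon is collapsed, the classes of its two crossings merge.

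Let $P$ be a convex ideal polyhedron with vertices of valence 3 or 4. We say that $P$ is *regular-faced* if there are horoballs at its vertices such that

1. the horoballs at the ends of each edge are tangent;
2. each face, together with its horoballs, is preserved by a rotation that moves its vertices one step.

The *figure* of a vertex is the Euclidean polygon that $P$ cuts out on its horosphere. The *weight* of an $n$-gonal face is $4\cos^2(\pi/n)$. This is the squared length of the side that the face contributes to a figure. Triangles, squares and hexagons have weights 1, 2 and 3.

If an edge $e$ has dihedral angle $\theta$ and lies between faces of weights $a$ and $b$, its *label* is
$$m(e)=a+b-2\sqrt{ab}\cos\theta .$$
In the figure at either end of $e$, this is the squared distance between the two corners next to the corner of $e$.

The use of Rivin's theorem in the next proof follows Gan [9], who dealt with the right-angled case. The description of the meridians is that of [22].

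**Proposition 2.1.** *A diagram is completely realisable if and only if its checkerboard polyhedron has a regular-faced realisation $P$. In this case, $P^+$ and $P^-$ are both isometric to $P$. Moreover, if $e$ is an undoubled edge leaving a vertex $x$ of $P=P^+$, the link group contains a parabolic that translates the horosphere at $x$ through a distance $\sqrt{m(e)}$.*

*Proof.* Suppose that $P$ is regular-faced. Then the gluing maps between $P$ and its mirror image are isometries that match up the horoballs. The angles around an edge class are those of one quadrilateral figure or of two triangular figures, and so sum to $2\pi$. Since the horoballs match, there is no shearing around the edges and the cusps are Euclidean. Hence we obtain the complete structure.

Conversely, suppose that $D$ is completely realisable, and fix horospherical cusp tori. Let $e$ be an undoubled edge from $x$ to $y$. In the cross-section of $P^+$ at $x$, consider the triangle spanned by the two sides $f$ and $f'$ that meet at $e$. Consider also the corresponding triangle at $y$ in $P^-$. These two triangles are glued along both $f$ and $f'$. In each gluing, the corner at $e$ of one triangle goes to the far end of the side in the other. So the triangles form an annulus. Its holonomy is a translation, by completeness, and hence the two triangles develop to a parallelogram. The translation vector is the third side of either triangle.

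It follows that $e$ has the same dihedral angle in $P^+$ and $P^-$. So does each doubled edge, because the angles at a trivalent vertex sum to $\pi$. By Rivin's theorem [19], a convex ideal polyhedron is determined by its combinatorics and dihedral angles. So we may identify both $P^+$ and $P^-$ with one polyhedron $P$. The gluing maps now show that each face is a regular ideal polygon.

Each edge of a regular ideal polygon of weight $a$ has a midpoint, and consecutive midpoints are joined by a horocyclic arc of length $\sqrt a$. Let $a$ and $b$ be the weights of the faces at $e$, and let $s$ be the signed distance between the two midpoints that they define on $e$. The ratio of the two sides adjacent to $e$ is $\sqrt{a/b}\,\exp(s)$ in the cross-section at one end of $e$, and $\sqrt{a/b}\,\exp(-s)$ at the other. These ratios agree, since the sides are glued to each other. So $s=0$.

At each vertex, all but at most one of the edges are undoubled. Hence the horocyclic arcs around the vertex lie on one horosphere. These horospheres make $P$ regular-faced. The translation found above is the required parabolic. $\square$

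We will also use the hyperboloid model. Represent horoballs by future-pointing null vectors, scaled so that tangent horoballs have inner product $-1$. Let $v,u,u'$ be three such vectors with distinct centres. If the geodesics from $v$ to $u$ and $u'$ meet the horosphere of $v$ at Euclidean distance $\delta$ from each other, then
$$-\langle u,u'\rangle=\langle v,u\rangle\langle v,u'\rangle\,\delta^2. \tag{1}$$

Scale one of our eight Euclidean solids so that its edges have length $\sqrt2$, and place it in a sphere of radius $r$ about the origin. To each vertex $x$, assign the null vector $(x,r)$. Two such vectors have inner product $-|x-x'|^2/2$. Hence all eight solids are regular-faced in our sense.

## 3. The figures of vertices

In this section and the next, $P$ is the regular-faced polyhedron of a completely realisable arithmetic link. We conjugate the link group so that it is commensurable with ${\rm PSL}(2,O_d)$. Its traces are then algebraic integers, and its parabolic fixed points lie in ${\Bbb Q}(\sqrt{-d})\cup\{\infty\}$.

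**Lemma 3.1.** *Each face of $P$ has weight 1, 2 or 3, and each figure has area in $\sqrt d\,{\Bbb Q}$. If a quadrilateral figure has squared diagonals $p$ and $q$, then $p$ and $q$ are rational and $pq$ is an integer.*

*Proof.* For $n\ge4$, one cross-ratio of four consecutive vertices of a regular ideal $n$-gon is $4\cos^2(\pi/n)$. This is real and lies in ${\Bbb Q}(\sqrt{-d})$, so it is rational. Hence $n$ is 4 or 6.

Regard a figure as a polygon in ${\Bbb C}$. The ratio of any two of its sides or diagonals lies in ${\Bbb Q}(\sqrt{-d})$, and its squared side lengths are rational. This gives the claims about area and rationality.

Let $x$ be a 4-valent vertex. Choose an edge leaving $x$, and an edge arriving at $x$ from a vertex $x'$. Their labels are $p$ and $q$ in some order. Proposition 2.1 gives parabolics $\alpha$ and $\beta$ at $x$ and $x'$, with translation lengths $\sqrt p$ and $\sqrt q$ on tangent horospheres. Lift them to matrices of trace 2, and set $\rho={\rm tr}(\alpha\beta)-2$. Then $|\rho|^2=pq$.

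For some $j>0$, both $\alpha^j$ and $\beta^j$ lie in ${\rm SL}(2,O_d)$. Since ${\rm tr}(\alpha^j\beta^j)=2+j^2\rho$, we have $\rho\in{\Bbb Q}(\sqrt{-d})$. As $\rho$ is an algebraic integer, $|\rho|^2$ is an integer. $\square$

From now on, a *kite* is not allowed to be a rhombus. Its *axis* is the diagonal about which it is symmetric.

**Proposition 3.2.** *Each quadrilateral figure of $P$ is either a parallelogram whose squared diagonals are integers, or a kite whose squared axis is an integer.*

*Proof.* For a parallelogram with squared sides $a$ and $b$, both $p+q=2(a+b)$ and $pq$ are integers. For a kite with squared sides $a$ and $b$ and squared axis $p$, we have
$$pq=4ab-(a+b-p)^2. \tag{2}$$
In each case, the diagonals in question are rational roots of monic integer polynomials. So it suffices to rule out all other quadrilaterals.

A quadrilateral with consecutive squared sides $a_1,\dots,a_4$ and area $A$ satisfies Bretschneider's formula
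$$16A^2=4pq-(a_1-a_2+a_3-a_4)^2. \tag{3}$$
There are only three possible weights, so two sides of our figure are equal. If no two adjacent sides are equal, cut along a diagonal and reattach one triangle the other way round. This makes the equal sides adjacent. It preserves that diagonal, the area, and the parity of $a_1-a_2+a_3-a_4$. By (3), the new quadrilateral, which need not be convex, still has rational squared diagonals with integral product.

So consider a quadrilateral with consecutive squared sides $a,a,b,c$, where $b<c$. Let $p$ belong to the diagonal that cuts off the first two sides, and set $N=pq$. Ptolemy's inequality gives $N\le36$, and (3) gives $4N>(b-c)^2$. The Cayley–Menger relation between four coplanar points is
$$\big(N+(a-b)(a-c)\big)p^2-\big((2a+b+c)N-a(b-c)^2\big)p+N^2=0.$$
As $p$ is rational, the integer
$$\big((2a+b+c)N-a(b-c)^2\big)^2-4N^2\big(N+(a-b)(a-c)\big)$$
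is a square. There are nine triples $(a,b,c)$. Evaluating this expression for each of them and for each $N$ in the stated range, one finds exactly four squares:

| $(a,b,c)$ | $N$ | Discriminant | $(p,q)$ |
|---|---|---|---|
| $(1,1,2)$ | 2 | 49 | $(4,\frac12)$ or $(\frac12,4)$ |
| $(1,1,3)$ | 4 | 144 | $(4,1)$ or $(1,4)$ |
| $(2,2,3)$ | 4 | 900 | $(8,\frac12)$ or $(\frac12,8)$ |
| $(1,2,3)$ | 6 | 529 | $(4,\frac32)$ or $(\frac98,\frac{16}3)$ |

In the first three rows, three sides are equal, so no triangle was reattached. Each diagonal cuts off two equal sides, and one diagonal has squared length $4a$. The figure therefore has an angle $\pi$, which is not allowed.

Call a figure *exceptional* if it leads to the last row. If its two unit sides are adjacent, then $p\ne4$, and its squared diagonals are $\frac98$ and $\frac{16}3$. If they are opposite, each squared diagonal is $\frac32$ or $\frac{16}3$, and their product is 8 by (3). In both cases, exactly one squared diagonal is $\frac{16}3$.

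An exceptional figure has $16A^2=23$, and so forces $d=23$. Any other figure with a unit side consists of one or two congruent triangles with integral squared sides $1,a,p$, where $a\le3$. For such a triangle, $16A^2=4a-(1+a-p)^2$ is a positive integer that is at most 12. By Lemma 3.1, such a figure cannot occur when $d=23$.

An exceptional vertex lies on a triangular face, and we have just shown that all three vertices of this face are exceptional. So at each corner of the triangle, exactly one of the two edges has label $\frac{16}3$. This is impossible on a cycle of odd length. $\square$

## 4. Cutting along seams

A kite with squared sides $a,b$ and squared axis $p$ is strictly convex when $|a-b|<p<(\sqrt a+\sqrt b)^2$. By (2), the possibilities are as follows.

| $\{a,b\}$ | $p$ | Corresponding values of $q$ |
|---|---|---|
| $\{1,2\}$ | $2,\dots,5$ | $\frac72,\ \frac83,\ \frac74,\ \frac45$ |
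| $\{1,3\}$ | $3,\dots,7$ | $\frac{11}3,\ 3,\ \frac{11}5,\ \frac43,\ \frac37$ |
| $\{2,3\}$ | $2,\dots,9$ | $\frac{15}2,\ \frac{20}3,\ \frac{23}4,\ \frac{24}5,\ \frac{23}6,\ \frac{20}7,\ \frac{15}8,\ \frac89$ |

These values of $q$ are distinct, and only one is an integer. Let $K$ be the corresponding kite, which has $\{a,b\}=\{1,3\}$, $p=4$ and $q=3$.

We *mark* the axis of each kite other than $K$. We also mark the shorter diagonal of each parallelogram with $p\le3<q$. The two edges of $P$ at the ends of a marked diagonal have label $q$.

**Lemma 4.1.** *The edges at the ends of marked diagonals form disjoint simple closed curves. Each of these bounds a plane section of $P$ that is a regular polygon.*

*Proof.* Start with a marked kite, and let $e$ be an edge at one end of its axis. The label of $e$ is not an integer. Such labels occur only at the ends of axes of kites, and they determine the kite. So the other end of $e$ is also at the end of the axis of a congruent kite. Continuing in this way, we obtain a closed path.

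Each edge of the path spans a half-plane with the preceding vertex, and another with the following vertex. Both half-planes bisect the dihedral angle, so they coincide. Hence the path is planar, and by convexity it bounds a section of $P$. Consecutive horoballs of this section are tangent, and all its horocyclic arcs have length $\sqrt p$. So it is regular, with weight $p$. In particular, $p\le3$ for each marked kite.

Now start with a marked parallelogram, and let $e$ be an edge at one end of its marked diagonal. The label of $e$ is an integer $q\ge4$, so the figure at the other end of $e$ is not a triangle. By the previous paragraph, the only kite with such a label is $K$. In that case, $e$ would lie between faces of weights 1 and 3 and have label 4. This would give $p=8-4=4$, which is not so.

Hence the next figure is a congruent parallelogram, with $e$ at the end of its marked diagonal. The two marked diagonals divide the dihedral angle at $e$ in the same way, and we conclude as before.

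Each figure has at most one marked diagonal, so the curves are disjoint. $\square$

We call these sections *seams*. They are disjoint, because $P$ is convex and their boundaries are disjoint. They cut $P$ into regular-faced *pieces*, arranged in a tree. Each figure of a piece is a triangle, the kite $K$, a parallelogram with $p,q\ge4$, or one of the three parallelograms with $p,q\le3$. These last three are

- the rhombus with unit sides and squared diagonals 1 and 3;
- the unit square;
- the rectangle with sides $1$ and $\sqrt2$.

Say that a vertex of a piece is *large* if its figure is $K$, a parallelogram with $p,q\ge4$, or the triangle with weights $3,3,3$.

**Lemma 4.2.** *No vertex of a piece is large.*

*Proof.* Let $e$ join a large vertex $x$ to a vertex $y$. We claim that $y$ is large. Every label at a large vertex is at least 3, and every label at any other vertex is at most 3. So we may assume that $m(e)=3$. Then $e$ lies between two hexagons or two triangles. In the first case, the list of figures shows that $y$ is large.

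In the second case, the figure at $x$ is $K$. Let $xyz$ be one of the two triangles. The edge $xz$ has label 4, so $z$ is large. If $y$ were not large, its figure would be the rhombus or the triangle with weights $1,1,3$. Either would give $yz$ the label 1, which cannot occur at $z$. This proves the claim.

So if one vertex is large, they all are. By Euler's formula,
$$\sum_x\Big(1-\frac{{\rm valence}(x)}2+\sum_{F\ni x}\frac1{|F|}\Big)=2,$$
where $|F|$ is the number of sides of the face $F$. But the summand is at most zero at every large vertex. $\square$

**Proposition 4.3.** *Each piece is one of the eight solids, or is a tree of two tetrahedra, two square pyramids or two triangular cupolas.*

*Proof.* To each edge, assign the unordered triple consisting of its label and the weights of its two faces. At a triangular figure, all three edges have the same triple. At the square, each edge has triple $\{1,1,2\}$, and at the rectangle, each has $\{1,2,3\}$. At the rhombus, the triples are $\{1,1,1\}$ and $\{1,1,3\}$. As the graph of the piece is connected, there are four cases.

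*Every triple is $\{1,1,1\}$ or $\{1,1,3\}$.* A hexagonal face would have only trivalent vertices and be surrounded by triangles. Their common apex would have valence 6. So all faces are triangles, and the piece is a tetrahedron, a triangular bipyramid or an octahedron. The last is impossible here, since the labels around a face would alternate between 1 and 3.

*Every triple is $\{1,1,2\}$.* A square face has only trivalent vertices and is surrounded by triangles, which gives the pyramid. If there is no square face, the piece is an octahedron.

*Every triple is $\{1,2,3\}$.* A hexagonal face has only trivalent vertices and is surrounded alternately by triangles and squares. The apexes of the three triangles are joined by edges of the squares, and then have valence 4. This gives the cupola. If there is no hexagon, triangles and squares alternate at every vertex, and the piece is a cuboctahedron.

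*Otherwise,* all vertices are trivalent and have the same weights. By Lemma 4.2, these are $\{1,2,2\}$, $\{1,3,3\}$, $\{2,2,2\}$, $\{2,2,3\}$ or $\{2,3,3\}$. The unique polyhedra with these vertex types are the triangular prism, the truncated tetrahedron, the cube, the hexagonal prism and the truncated octahedron.

In each case, the figures determine the dihedral angles and hence the geometry. The bipyramid, octahedron and cuboctahedron are the three trees in the statement. $\square$

*Proof of Theorem 1.1.* The figures on the two sides of a seam are congruent triangles, and a triangular figure determines which of the eight solids it belongs to. So $P$ is a tree of copies of one solid.

The boundary of a glued face passes straight through each of its vertices, and these are 4-valent. It is therefore the projection of a link component with no self-crossings. The other components cross it an even number of times, so the face is not a triangle.

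Finally, consider the triangular figures of the eight solids, reading down the first column of the table and then the second. Their values of $16A^2$ are $3,4,8,7,11,12,15$ and $20$. By Lemma 3.1, these determine $d$. $\square$

## 5. An integral lattice

**Proposition 5.1.** *Let $P$ be a regular-faced polyhedron whose faces have weights in $\{1,2,3\}$. Suppose that each quadrilateral figure is a parallelogram with integral squared diagonals. Then every alternating link with checkerboard polyhedron $P$ is arithmetic.*

*Proof.* Identify the vertices with their null vectors. Let $v$ be a vertex, and let $v_1,v_2,v_3$ be three of its neighbours. By (1), the numbers $m_{ij}=-\langle v_i,v_j\rangle$ are integers. Let $H$ be the half-turn that fixes $v$ and exchanges $v_1$ and $v_2$. It acts as $+1$ on the span of $v$ and $v_1+v_2$, and as $-1$ on the orthogonal complement. Taking inner products with these two vectors gives
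$$H(v_3)=v_1+v_2-v_3+(m_{13}+m_{23}-m_{12})\,v. \tag{4}$$

If the figure at $v$ is a parallelogram with $v_1$ and $v_2$ at opposite corners, then $H(v_3)$ is the fourth neighbour. Hence $v$ and any three of its neighbours span the same integral lattice $\Lambda_v$ of signature $(3,1)$.

The consecutive vertices $u_i$ of a face of weight $a$ satisfy
$$u_{i+2}=u_{i-1}+(a-1)(u_{i+1}-u_i).$$
So any three consecutive vertices span all the others over ${\Bbb Z}$. Therefore, if $v$ and $v'$ are adjacent, both $\Lambda_v$ and $\Lambda_{v'}$ are spanned by the vertices of the two faces at the edge $vv'$. Hence all the $\Lambda_v$ are equal to one lattice $\Lambda$.

For a face $F$ with vertices $u_i$, let $g_F$ be the isometry that sends each $u_i$ to $u_{i+1}$ and exchanges the two sides of the plane of $F$. Then $g_F=RH$. Here, $H$ is the half-turn that fixes $u_0$ and exchanges $u_1$ and $u_{-1}$, and $R$ is the reflection in the vector $u_0-u_1$. By (4), $H$ preserves $\Lambda$. So does $R$, because $u_0-u_1$ has norm 2. Thus $g_F\in O(\Lambda)$.

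Now develop the link complement, starting with $P^+=P$. The copy of $P^-$ across $F$ is placed by $g_F^{-1}$, and the copy of $P^+$ across a face $F$ of $P^-$ is placed relative to it by $g_F$. So the link group lies in the group generated by the $g_F$, and hence in $O(\Lambda)$. It has finite covolume, and so has finite index in this arithmetic group. Non-cocompact arithmetic Kleinian groups are commensurable with Bianchi groups (see [13], Chapters 8 and 10). $\square$

*Proof of Theorem 1.2.* A tree of solids is regular-faced. Doubling the matched edges gives a connected 4-valent graph in which each region is an embedded polygon, so the associated alternating diagram is reduced. Proposition 2.1 provides the hyperbolic structure.

Each quadrilateral figure of a turned tree is a parallelogram made from two triangles with integral squared sides. One squared diagonal is therefore an integer, and so is the other by the parallelogram law. Now apply Proposition 5.1. $\square$

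## 6. Counting link complements

Let $B$ be the hexagonal prism or the truncated octahedron. Its vertices are partitioned by three or six square faces, respectively. For each face $F$, the rotation $g_F^2$ is a symmetry of $B$. So the polyhedron $g_F(B)=g_F^{-1}(B)$ depends only on $B$ and $F$. We call it the *neighbour* of $B$ across $F$. The reflection $R$ of Section 5 is also a symmetry of $B$. So the neighbour equals $H(B)$, and the two figures at each vertex of $F$ form a parallelogram.

Let $T$ be a tree with $k$ vertices, each of valence at most 3. Build a polyhedron in the pattern of $T$ by repeatedly attaching neighbours along the chosen squares. The dihedral angles stay below $\pi$, so the result is convex and is a turned tree. Double two opposite edges of each chosen square that remains unglued. Theorem 1.2 gives an arithmetic alternating link $L_T$. Its diagram has $8k+4$ crossings for the prism, and $20k+4$ for the truncated octahedron.

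The complement of $L_T$ is tiled by $2k$ copies of $B$, and adjacent tiles in ${\Bbb H}^3$ are neighbours. The tiling determines $T$. Indeed, the two tiles belonging to a vertex of $T$ share several faces. Any other two tiles share at most one face, and these faces correspond to the edges of $T$.

Links are not determined by their complements, so we need the following.

**Lemma 6.1.** *There is a constant $C$ such that any one manifold is the complement of $L_T$ for at most $Ck^9$ isomorphism classes of trees $T$ with $k$ vertices.*

*Proof.* By Mostow rigidity, it suffices to bound the number of such tilings of one hyperbolic manifold $M$. Fix one of them. It assigns a null vector $v_\xi$ to each parabolic fixed point $\xi$. These vectors lie in an integral lattice, so $|\langle v_\xi,v_{\xi'}\rangle|\ge1$ when $\xi\ne\xi'$.

In any of the tilings, each cusp torus consists of between 1 and $48k$ copies of the same triangle. So the null vectors of a second tiling differ from those of the first by factors of at most $\sqrt{48k}$.

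In the second tiling, choose a vertex $\xi_0$ of a tile and its three neighbours $\xi_1,\xi_2,\xi_3$ in that tile. These four points determine the tile, and hence the whole tiling. They satisfy $|\langle v_{\xi_i},v_{\xi_j}\rangle|\le r$, where $r=144k$.

Project from $\xi_0$ onto its horosphere in the first tiling. By (1), the points $\xi$ with $|\langle v_{\xi_0},v_\xi\rangle|\le r$ have images at least $1/r$ apart. The cusp tori contain at most $48k$ triangles altogether. So there are $O(kr^2)$ choices for $(\xi_0,\xi_1)$, up to the action of $\pi_1(M)$.

By (1) again, the images of $\xi_2$ and $\xi_3$ lie within $\sqrt r$ of the image of $\xi_1$. There are therefore $O(r^3)$ choices for each. This gives $O(kr^8)=O(k^9)$ tilings. $\square$

*Proof of Theorem 1.3.* Theorem 1.1 restricts $d$ to the stated values. Each of the eight solids has a perfect matching of its trivalent vertices, so each value occurs, by Theorem 1.2. A reduced alternating diagram has minimal crossing number [21], so the crossing number of the link is the number of vertices of $P$.

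Consider the tetrahedron, the pyramid, the cupola, the triangular prism and the truncated tetrahedron. None of these has two disjoint even-sided faces with only trivalent vertices. So the tree in Theorem 1.1 contains at most two copies. The largest case is two truncated tetrahedra glued along a hexagon, which has 18 vertices. This proves (1).

A tree of $k$ cubes is a straight stack, with $4k+4$ vertices. It has at least one and boundedly many matchings, and the volume of the link complement is proportional to $k$. This proves (2).

By Otter's enumeration [16], the number of trees with $k$ vertices and valence at most 3 has exponential growth rate $2.483\ldots$. Hence, by Lemma 6.1, the links $L_T$ have at least $(2.48)^k$ distinct complements when $k$ is large. As $(1.12)^8<2.48$, this gives the lower bounds in (3). The upper bound follows from [20]. $\square$

*Proof of Corollary 1.4.* Each solid has at most 24 vertices. So the tree in Theorem 1.1 has $k\ge2$ vertices, each of valence at most 6. Choose a vertex of the tree at which every branch has at most $k/2$ vertices. The largest branch has at least $\lceil(k-1)/6\rceil\ge k/7$ vertices.

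Take the solids of this branch in both $P^+$ and $P^-$. Their union has between one seventh and one half of the total volume. Its frontier consists of two ideal squares or two ideal hexagons, and so has area at most $8\pi$. This gives the bound on $h$.

As recalled in [12], a congruence manifold has $\lambda_1\ge3/4$, and Buser's inequality gives $\lambda_1\le4h+10h^2$. So $h>0.139$, and the volume is less than $1270$. $\square$

## 7. Long twist regions

In this section, we prove Theorem 1.5. The recurrence below is the one behind Riley's polynomials [18]. The new step is to sum a quadratic quantity over the whole diagram.

A parabolic of trace 2 acts on ${\Bbb C}^2$ as $w\mapsto w+\det(v,w)v$, for a vector $v$ that is unique up to sign. Its inverse has vector $iv$, and its conjugate by $g$ has vector $gv$. Thus, the Wirtinger generators assign a positive number $|v|^2$ to each arc of a diagram of a hyperbolic link. This number does not depend on orientations.

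Consider a twist region with $c$ crossings. Let $x_0,\dots,x_{c+1}$ be the meridians of its arcs, where at the $j$th crossing $x_j$ passes over and $x_{j\pm1}$ pass under. With a suitable orientation of the two strands, $x_{j+1}=x_jx_{j-1}x_j^{-1}$. So the signs of the vectors can be chosen so that
$$v_{j+1}=\lambda v_j-v_{j-1},\qquad\text{where } \lambda=\det(v_0,v_1).$$
Set $\rho=\lambda^2=2-{\rm tr}(x_0x_1)$. Define the *excess* of the twist region to be
$$E=|v_0|^2+|v_{c+1}|^2-|v_1|^2-|v_c|^2 .$$

**Lemma 7.1.** *In an alternating diagram, the excesses of the twist regions sum to zero.*

*Proof.* The four terms of $E$ belong to the four edges that leave the twist region. The sign is positive if the edge ends there at an undercrossing, and negative otherwise. Each edge of an alternating diagram has one end of each kind. $\square$

**Lemma 7.2.** *Write $\lambda=2\cosh(x+iy)$ with $x\ge0$. The excess is positive if $\rho=4$, or if*
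$$\sinh(cx)\sinh x>|\sin(cy)\sin y|. \tag{5}$$

*Proof.* Set $t=(c+1)/2$. If $\rho=4$, then $\pm v_j=A+(j-t)B$ for vectors $A$ and $B$ with $B\ne0$. So $E=2c|B|^2$.

Otherwise, $v_j=Ae^{(j-t)z}+Be^{-(j-t)z}$, where $z=x+iy$. Then
$$E=4(|A|^2+|B|^2)\sinh(cx)\sinh x-8\,{\rm Re}(A\cdot\bar B)\sin(cy)\sin y .$$
Since $2|A\cdot\bar B|\le|A|^2+|B|^2$, this is positive when (5) holds. $\square$

*Proof of Theorem 1.5.* Suppose that $L$ is arithmetic. As in Lemma 3.1, each $\rho$ lies in $O_d$. The link group has no elliptic elements, so $\rho\notin\{1,2,3\}$.

If $\rho=0$, then $x_0$ and $x_1$ are meridians with the same fixed point. So they are equal or inverse, and $E=0$. This cannot happen in every twist region, because the link group is not cyclic. By Lemmas 7.1 and 7.2, some twist region therefore has $\rho\notin[0,4]$ and violates (5).

We have
$$8\sinh^2x=|\rho|+|\rho-4|-4,\qquad 8\sin^2y=|\rho-4|-|\rho|+4 .$$
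With $u=\sinh^2x$, the left-hand side of (5) is at least
$$\sinh(7x)\sinh x=7u+56u^2+112u^3+64u^4.$$
This exceeds 1 when $u\ge0.082$. Hence $|\rho|+|\rho-4|<4.66$. Up to complex conjugation, this leaves $\rho=1+i$, $2+i$, $3+i$ and $(j+\sqrt{-3})/2$ for $j=1,3,5,7$.

Write $S_c=\sinh(cx)\sinh x$, which increases with $c$. The three Gaussian values satisfy (5) for all $c\ge7$:

- If $\rho=3+i$, then $S_7>0.83$ and $|\sin y|<0.54$.
- If $\rho=2+i$, then $S_7>0.63$ and $|\sin(7y)\sin y|=\frac12$. Also $S_8>0.81$ and $|\sin y|<0.71$.
- If $\rho=1+i$, then $S_7>0.83$ and $|\sin(7y)\sin y|<0.61$. Also $S_8>1$.

So $\rho=(j+\sqrt{-3})/2$, and $d=3$. If $j=1$ or $7$, then $S_8>1$. If $j=3$ or $5$, then $S_{10}>0.92$ and $|\sin y|<0.79$. Since (5) fails, we conclude that $c\le9$. $\square$
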